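# Effects of tilted walls on the motion of a body in a Vlasov gas: relaxation and self-sustained oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body is pushed along an axis by a constant force $E$ through a collisionless gas in $\mathbb R^d$, $d\ge2$, whose particles it reflects elastically. We study non-convex bodies that do not trap billiard rays. For $E=0$ we prove that the velocity is $O(t^{-d-2})$, for every mass and every initial velocity. For $E\neq0$ and flat walls we prove the same rate of approach to the limiting velocity when the force is weak or the body is heavy, again without smallness of the initial data. For heavy bodies we also prove a matching lower bound. For general mass and force, convergence is false: we exhibit a non-trapping body made of two tilted plates whose velocity oscillates forever under a constant force.

**Contents.** 1. Introduction. 2. The model. 3. The full problem. 4. Comments. Appendix A: Gas particle kinematics. Appendix B: Flat walls.

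## 1. Introduction

The elementary description of a body of mass $m$ pushed through a fluid by a constant force $E$ is
$$m\dot V=E-F_0(V).\tag{1.1}$$
It predicts exponential convergence to a root $V_\infty$ of $F_0(V)=E$.

Caprino, Marchioro and Pulvirenti [5] showed that a disk in a free gas behaves differently. Particles can return to the disk after arbitrarily long times, and for $V_\infty-V(0)$ small and positive this gives
$$|V_\infty-V(t)|\approx C\,t^{-(d+2)}.\tag{1.2}$$
The case $E=0$ is treated in [4], convex bodies in [6], other reflection laws in [2, 8], and a gas bounded by a wall in [14]. These results are perturbative. See [3] and the introduction of [7] for surveys.

Sisti and Ricciuti [18] found that shape matters: for a hollow cylinder the rate is $t^{-3}$. The side of their cylinder is parallel to the axis, so it exchanges no axial momentum with the gas. They left open general concavities, and tilted walls in particular. Fanelli, Sisti and Stagno [10] computed the friction on a planar V-shaped body held at constant velocity. They conjectured the limiting velocity of the coupled problem, but did not treat its dynamics.

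Tilted walls change the nature of the problem. For the bodies of [5, 6, 18], only particles with small relative normal velocity contribute to the memory, which is therefore a small correction to (1.1). With tilted walls, particles of every speed bounce from one wall to another. The memory is then as large as the friction itself, and it has no sign.

In this work we consider *non-trapping* bodies. They include all cups with walls tilted outwards, all strictly star-shaped solids, and all smooth solids without trapped rays. We prove the following.

* For $E=0$ the upper bound in (1.2) holds for every such body with non-zero friction coefficient, whatever its mass and initial velocity.
* For polyhedral bodies it also holds for $E\ne0$, if the force is weak or the body is heavy. This proves the conjecture of [10] in these regimes. For heavy bodies the exponent is exact.
* For a strong force the velocity need not converge at all, even if $V(0)=V_\infty$ and $F_0'(V_\infty)>0$.

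In particular, the $t^{-3}$ law of [18] is tied to exactly parallel barriers. Tilting the barriers of the planar box outwards by any angle makes it non-trapping.

## 2. The model

### 2.1. Main features

Let $e$ be the direction of the axis, and put $p=d+2$. The body occupies $K(t)=K+X(t)e$, where $K\subset\{|x|<R/2\}$ is either a solid (the closure of a Lipschitz open set) or a shell of zero thickness.

The surface $\Sigma$ of $K$ consists of finitely many compact $C^2$ pieces with Lipschitz edges, which meet only along these edges. Both sides of a shell are counted, and $n$ is the unit normal pointing into the gas. We call $K$ *polyhedral* if the pieces are flat convex polytopes. We write $\mathcal B(t)$ for the closed ball of radius $R$ centred at $X(t)e$.

The gas density $f$ solves $(\partial_t+v\cdot\nabla_x)f=0$ outside $K(t)$, with initial value
$$M(v)=\rho(\beta/\pi)^{d/2}e^{-\beta|v|^2}.$$
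It is conserved in collisions. With $V=\dot X$ and relative velocity $w=v-V(t)e$, a collision changes $v$ by $\Delta v=-2(w\cdot n)n$. Hence, for every constant $c$,
$$\Delta|v-ce|^2=2\,(V(t)-c)\;e\cdot\Delta v.\tag{2.1}$$
The body obeys
$$m\dot V=E-F(t),\qquad X(0)=0,\quad V(0)=V_0,\tag{2.2}$$
$$F(t)=2\int_\Sigma dS\,(n\cdot e)\int_{w\cdot n<0}dw\,(w\cdot n)^2M(v_0).\tag{2.3}$$
Here $v_0$ is the initial velocity of the particle that reaches the given point of $\Sigma$ at time $t$ with relative velocity $w$.

A *solution* is a locally Lipschitz $V$ satisfying (2.2) almost everywhere. Statements about $F$ and $\dot V$ are meant for a.e. $t$, and suprema are essential suprema.

A trajectory is *regular* on a compact time interval if it meets the body finitely many times, transversally and away from the edges. Regular trajectories are *stable*: their collision times and velocities depend continuously on the data, and on $V$ in the uniform norm. A trajectory for the body at rest is called a *ray*.

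**Definition.** $K$ is *non-trapping* if there are $\varepsilon_0>0$ and $\Lambda\geq1$ with the following property. Suppose $|V|\le\varepsilon_0$ on an interval $I$. Then every regular trajectory that stays in $\mathcal B(t)$ during $I$, and has speed 1 at one end of $I$, satisfies
$$|I|<\Lambda,\qquad \sum|\Delta v|\le\Lambda .\tag{2.4}$$

By (2.1), after decreasing $\varepsilon_0$, its speed stays in $[1/2,2]$. The following criteria are proved in Appendix A.

**Lemma 2.1.** *$K$ is non-trapping in each of these cases.*

(a) *$K$ is a shell which is the graph of a Lipschitz function over a compact convex subset of $e^\perp$.*

(b) *$K$ is a solid with $x\cdot n\ge c>0$ on $\Sigma$.*

(c) *$K$ is a $C^2$ solid with no bounded generalized ray. By a generalized ray we mean a unit-speed curve $x(s)$, $s\ge0$, avoiding the interior of $K$, such that $\ddot x$ is $n(x)$ times a non-negative measure carried by the contact times.*

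(d) *$K$ is the pair of plates $K_L$ of Theorem 3.4, with $L$ large.*

From now on $K$ is non-trapping. Almost every trajectory is then regular, the flow preserves $dx\,dv$, and the collision map preserves $|w\cdot n|\,dt\,dS\,dw$ (Appendix A).

### 2.2. Recollision terms

Take $x\in\Sigma$ and $w\cdot n<0$, and follow backwards the ray through $(x,w)$. Let $0=\tau_0<\tau_1<\cdots$ be the delays of its collisions. Let $J_k=e\cdot\Delta v$ be the corresponding axial impulses, so that $J_0=2|w\cdot n|(n\cdot e)$. Let $w^0$ be the velocity before the earliest collision. With $r=|w|$, (2.4) gives
$$\tau_k<\Lambda/r,\qquad \sum_k|J_k|\le\Lambda r.$$

The *stationary friction* is the analytic function
$$F_0(c)=2\int_\Sigma dS\,(n\cdot e)\int_{w\cdot n<0}dw\,(w\cdot n)^2M(w^0+ce).$$
Since $|w^0|=|w|$ and $\int_\Sigma n\,dS=0$, we have $F_0(0)=0$.

Put $d\nu=|w\cdot n|M(w)\,dw\,dS$. The *memory kernel* is the measure $\mu$ on $[0,\infty)$ given by
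$$\mu*u(t)=\beta\int J_0\Big(J_0u(t)+2\sum_{k\ge1}J_ku(t-\tau_k)\Big)d\nu ,\tag{2.5}$$
where $u=0$ at negative times. The tangential part of $w$ integrates to zero, so
$$-2\int J_0\,(w\cdot e)\,d\nu=\int J_0^2\,d\nu.\tag{2.6}$$
Also $e\cdot w^0=e\cdot w-\sum_{k\geq1}J_k$. Therefore $F_0'(0)=\hat\mu(0)$, where $\hat\mu$ is the Laplace transform.

Now group the collisions that belong to one complete ray, and call their times $t_k$. Let $\nu_{\rm in}$ be the restriction of $\nu$ to first collisions. Invariance of $\nu$ gives
$$\operatorname{Re}\hat\mu(i\xi)=\beta\int\Big|\sum_kJ_ke^{i\xi t_k}\Big|^2d\nu_{\rm in},\qquad \xi\in\mathbb R.\tag{2.7}$$
This is a fluctuation–dissipation relation in the sense of [15].

In particular, $F_0'(0)>0$ as soon as one regular ray leaves the body with a changed axial velocity. This is automatic in cases (a), (c) and (d) of Lemma 2.1. In case (c), take the axial ray that hits a foremost point. In case (a), the impulses along a ray all have the same sign (Appendix A). In case (d), take any ray with one reflection.

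**Lemma 2.2.** *Let $F_0'(0)>0$ and $m>0$. The solution of $m\dot G+\mu*G=0$, $G(0)=1$, satisfies $\int_0^\infty(1+t)^p(|G|+|\dot G|)\,dt<\infty$.*

*Proof.* Delays larger than $T$ require $r<\Lambda/T$. Hence $|\mu|((T,\infty))\le CT^{-d-3}$, and $\int(1+\tau)^p\,d|\mu|<\infty$.

Fix a geometric ray with $\sum J_k\neq0$ and vary its speed $r$. The sum in (2.7), divided by $r$, is an entire function of $1/r$ that does not vanish at $0$. Its zeros are isolated, so (2.7) is positive for every $\xi$.

The function $\operatorname{Re}\hat\mu$ is bounded and harmonic in the right half-plane, so it is positive there too. Thus $m\lambda+\hat\mu(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$. The weighted Paley–Wiener–Gelfand theorem [11, Chapter 4] says that this non-vanishing, together with the finite $p$-th moment of $|\mu|$, implies the stated integrability. ∎

## 3. The full problem

### 3.1. The theorems and solution strategy

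Global solutions exist for all $m,E,V_0$ (Proposition 3.1). The theorems apply to every solution.

**Theorem 3.1.** *Let $K$ be non-trapping with $F_0'(0)>0$. Let $m>0$ and $V_0\in\mathbb R$ be arbitrary.*

(i) *If $E=0$, then $|V(t)|\le C(1+t)^{-(d+2)}$.*

(ii) *If $K$ is polyhedral, there is $E_0=E_0(K,m,V_0,\rho,\beta)>0$ such that, for $|E|\le E_0$,*
$$|V(t)-V_\infty|\le C(1+t)^{-(d+2)},$$
*where $V_\infty$ is the root of $F_0=E$ near $0$.*

**Theorem 3.2.** *Let $K$ be non-trapping and polyhedral, and let $E,V_0\in\mathbb R$. Suppose that the solution of $\bar V'=E-F_0(\bar V)$, $\bar V(0)=V_0$, tends to a value $V_\infty$ with $F_0'(V_\infty)>0$. Then there are $m_0$ and $C$ such that, for $m\ge m_0$,*
$$|V(t)-V_\infty|\le C(1+t/m)^{-(d+2)}.$$

**Theorem 3.3.** *In Theorem 3.2, suppose also that $V_0,V_\infty\ge0$ and $\sigma=\operatorname{sign}(V_0-V_\infty)\ne0$. Among the rays arriving with direction $\sigma e$, suppose that a set of positive measure leaves with another direction, and that almost none leaves with direction $-\sigma e$. Then, as $m\to\infty$, both the lower and the upper limit of $t^{d+2}(V_\infty-V(t))$ as $t\to\infty$ are*
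$$\Big(\frac{\kappa}{F_0'(V_\infty)}+o(1)\Big)m^3,$$
*where $\kappa>0$ is given by (3.11).*

The condition on rays holds, for instance, for the V-shaped bodies of [10] with half-angle in $(\pi/4,\pi/2)$. It excludes the bodies of zero resistance of [1].

For the last theorem, choose coordinates in which $e=(e_1+e_2)/\sqrt2$. Let $K_L=P_1\cup P_2$, where
$$P_1=\{0\}\times[0,2]\times[0,1]^{d-2},\qquad P_2=\{L\}\times[-L-1,-L+1]\times[0,1]^{d-2}.$$

**Theorem 3.4.** *Fix $\rho,\beta>0$. Let $L$ be large, $K=K_L$ and $m=\rho(L^2-L^{3/2})$. For every sufficiently large $E$, the equation $F_0=E$ has a root $V_\infty>0$, and $F_0'>0$ on $[V_\infty/2,2V_\infty]$. Every solution with $V_0\in[V_\infty/2,2V_\infty]$ stays in $[V_\infty/4,4V_\infty]$ and has no limit as $t\to\infty$.*

The strategy is as follows. We first bring $V$ close to its limit, without a rate. For $E=0$ this comes from an entropy identity, and for heavy bodies from comparison with (1.1).

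We then split the particles according to their relative speed. Fast particles remember only $[t/2,t]$, and their effect is controlled by Lemma 2.2 or by the large mass. Slow particles remember everything, but they exert a force of order at most $t^{-p}$.

For Theorem 3.4 we show that the beam passing from one plate to the other turns the body into a self-excited oscillator of Rayleigh–van der Pol type.

### 3.2. Escaping times and entropy

**Lemma 3.1.** *There is $C_*=C_*(K)\geq1$ with the following property. Let a particle be in $\mathcal B(t)$ at time $t$, with relative speed $r\ge C_*\eta>0$. Suppose that*
$$|V-V(t)|\le\eta\ \text{ on }[(t-\Lambda/r)_+,t],\qquad \int_s^t|V-V(t)|\le\eta(t-s)\ \text{ for }0\le s\le t.$$
*Then all its earlier collisions occurred after $t-\Lambda/r$, and $\sum|\Delta v|\le\Lambda r$. The analogous statement holds forwards in time.*

*Proof.* Apply (2.4) in the frame of velocity $V(t)e$, with time rescaled by $r$. If the particle was in the ball throughout $[0,t]$, we are done. Otherwise it last entered at a time $t_1>t-\Lambda/r$, with speed at least $r/2$ in that frame.

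Continue the trajectory backwards from $t_1$ as a straight line, and let $y(s)$ be its position relative to $X(s)e$. We have $|y(t_1)|=R$ and $y\cdot\dot y\le0$ at $t_1$. With $T=t_1-s$, it follows that
$$|y(s)|\ge R-2\eta T-\eta\Lambda/r,\qquad |y(s)|\ge(r/2-\eta)T-\eta\Lambda/r-R .$$
Use the first bound for $T\le R/(8\eta)$ and the second otherwise. For large $C_*$ they give $|y(s)|\ge R/2$, so there is no collision before $t_1$. ∎

If $|V|\le B$ on $[0,t]$, we may take $\eta=2B$. By (2.1), every particle then satisfies
$$|v_0|\ge|v(t)|-C(K)B.\tag{3.1}$$
Thus $M(v_0)\le Ce^{-\beta r^2/2}$ in (2.3), and $|F(t)|\le C(B)$.

The next identity is a form of Jarzynski's equality [13]. Put $\varphi(y)=e^{-y}-1+y\ge0$. For the particle with initial datum $(x,v)$, put $W_t=|v(t)|^2-|v|^2$.

**Lemma 3.2.** *If (2.2) holds on $[0,t]$, then*
$$\iint M(v)\,\varphi(\beta W_t)\,dx\,dv=\beta m\,(V_0^2-V(t)^2)+2\beta EX(t).\tag{3.2}$$

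*Proof.* Let $A$ be the set of $(x,v)\in\mathbb R^{2d}$ whose straight trajectory meets the moving body during $[0,t]$. Let $A'$ be its image under free motion. The two sets have the same finite $M$-measure.

Outside $A$ the true and free flows agree. Hence the true flow maps $A\setminus(K(0)\times\mathbb R^d)$ onto $A'\setminus(K(t)\times\mathbb R^d)$, and these sets also have equal $M$-measure. By Liouville's theorem,
$$\iint M\,(e^{-\beta W_t}-1)=0.$$
On the other hand, summing (2.1) over all collisions gives $\iint MW_t=2\int_0^tVF$. Now use (2.2). ∎

**Proposition 3.1.** *For all $m>0$, $E$ and $V_0$ there is a global solution. Every solution satisfies $|V(t)|\le|V_0|+|E|t/m$. A locally uniform limit of solutions with forces $E_j\to E$ is a solution with force $E$.*

*Proof.* By (3.2), $mV^2\le mV_0^2+2|E|\int_0^t|V|$. This gives the bound.

By stability of regular trajectories, (3.1) and dominated convergence, the map $V\mapsto F[V]$ is continuous from Lipschitz functions with the uniform norm to $L^1(0,T)$. This proves the last assertion.

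For existence, take $B>|V_0|+|E|T/m$. Send $V$ to the truncation at $\pm B$ of $V_0+m^{-1}\int_0^t(E-F[V])$. This map preserves the compact convex set
$$\{\,|V|\le B,\ \ m|\dot V|\le|E|+C(B)\,\},$$
so it has a fixed point by Schauder's theorem. The bound already proved shows that the truncation is never reached. Let $T\to\infty$ along a subsequence. ∎

**Proposition 3.2.** *If $E=0$ and $F_0'(0)>0$, then $V(t)\to0$.*

*Proof.* We know that $|V|\le|V_0|$, so $V$ is globally Lipschitz. Suppose $|V(t_j)|\ge a>0$, where $t_{j+1}\ge t_j+1$.

Take a regular ray whose axial velocity is changed by the body, and a phase point on its incoming part outside the ball. By stability this point has a bounded neighbourhood $\mathcal G$ with the following property. For all sufficiently slow motions of the body, every particle starting in $\mathcal G$ hits the body and leaves the ball within a fixed time, and
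$$|e\cdot(v_{\rm out}-v_{\rm in})|\ge b>0.$$

Fix a large $\lambda$. Consider the particles whose state at time $t_j$ is $(X(t_j)e+y,\lambda v)$ with $(y,v)\in\mathcal G$. By scaling, they cross the ball in time $O(1/\lambda)$, with total impulse $O(\lambda)$. By Lemma 3.1 they have no other collision, past or future. By (2.1), at all later times,
$$W_t=2V(t_j)\,e\cdot(v_{\rm out}-v_{\rm in})+O(1),\qquad\text{so}\qquad |W_t|\ge2ab\lambda-C\ge1.$$

These sets of particles are disjoint for different $j$, and they all have the same positive mass. So the left side of (3.2) tends to infinity. The right side is at most $\beta mV_0^2$, a contradiction. ∎

### 3.3. Estimate of the recollision terms

Flatness of the walls enters the upper bounds only through the next lemma, which is proved in Appendix B. Write $w=r\omega$, and let $v^-$ be the velocity of the particle at time $t-\Lambda/r$.

**Lemma 3.3.** *Let $K$ be polyhedral, $t\ge\Lambda/r$, and*
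$$h=\sup_{[t-\Lambda/r,t]}|V-V(t)|\le r/C_*.$$
*Outside a set of $(x,\omega)$ of measure at most $Ch/r$ for $|\omega\cdot n|\,d\omega\,dS$, the following hold. The backward trajectory, seen from the body, stays within $Ch/r$ of the ray on $[t-\Lambda/r,t]$, and $|v^--V(t)e-w^0|\le Ch$. Moreover*
$$\iint|\omega\cdot n|\;|v^--V(t)e-w^0|\,d\omega\,dS\le Ch.\tag{3.3}$$

For a constant $c$, put $u=V-c$ and
$$\eta(t)=\frac1t+\sup_{[t/2,t]}|u|+\frac1t\int_0^t|u|.\tag{3.4}$$
Call a particle *fast* if $r\ge C_0\eta(t)$, where $C_0=\max(2\Lambda,3C_*)$, and *slow* otherwise.

Lemma 3.1 applies to fast particles, with $3\eta(t)$ in place of $\eta$. Their collisions lie in $[t/2,t]$, and $v_0=v^-$. Since $M$ is bounded, slow particles contribute $O(\eta^p)$ to $F$ and to $F_0$.

**Lemma 3.4.** *Let $|c|\le B$, and let $|V|\le B$ on $[0,t]$. The constants $C$ below depend only on $K,\rho,\beta,B$.*

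(i) *If $K$ is polyhedral, then*
$$|F(t)-F_0(V(t))|\le C\sup_{[t/2,t]}|\dot V|+C\eta(t)^p.$$
*The first term bounds the contribution of the fast particles.*

(ii) *Suppose that $c=0$ or that $K$ is polyhedral. For each $\theta>0$ there is $\delta>0$ such that, if $|c|\le\delta$ and $\eta(t)\le\delta$, then $|F(t)-F_0(c)|\le C\eta(t)$ and*
$$|F(t)-F_0(c)-\mu*u(t)|\le\theta S+C\eta(t)^p,\qquad S=\sup_{[t/2,t]}(|u|+|\dot u|).$$

*Proof.* (i) We have
$$|M(v^-)-M(w^0+V(t)e)|\le Ce^{-\beta r^2/2}\,|v^--V(t)e-w^0|.$$
Apply (3.3) with $h\le(\Lambda/r)\sup_{[t/2,t]}|\dot V|$, and integrate against $r^{d+1}dr$.

(ii) Consider a fast particle with earlier collisions at times $t_k$. By (2.1), $M(v_0)=M(w^0+ce)\,e^{\beta(Q_1+Q_2)}$, where
$$Q_1=2\sum_{k\ge1}u(t_k)\,e\cdot\Delta v_k-2u(t)\,w\cdot e-u(t)^2,\qquad Q_2=-2c\,e\cdot(v_0-ce-w^0).$$
Let $u^*=\sup_{[t/2,t]}|u|$. Then $|Q_1|\le Cru^*$ and $|Q_2|\le C|c|r$.

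The term $Q_2$ vanishes if $c=0$. Otherwise, by (3.3), dropping it changes $F$ by $O(|c|u^*)$. Replacing $M(w^0+ce)$ by $M(w)$ in front of $e^{\beta Q_1}-1$ costs the same. Thus
$$F(t)-F_0(c)=\int_{\rm fast}J_0\,(e^{\beta Q_1}-1)\,d\nu+O(|c|u^*+\eta^p),$$
which gives the first estimate.

Now put $Q^0=2\sum_{k\ge1}J_ku(t-\tau_k)-2u(t)\,w\cdot e$. By (2.5) and (2.6), $\beta\int J_0Q^0d\nu=\mu*u(t)$. The slow part of this integral is $O(\eta^p)$. It remains to show that
$$S^{-1}\int_{\rm fast}J_0\,(e^{\beta Q_1}-1-\beta Q^0)\,d\nu\to0$$
along any sequence of motions and times with $\eta(t)\to0$ and $S>0$.

The integrand, divided by $S$, is dominated by $Cr^2e^{Cr}$. Fix $(x,w)$ on a regular ray. By stability, the particle eventually has the same number of collisions as the ray, with $t-t_k\to\tau_k$ and $e\cdot\Delta v_k\to J_k$. Since
$$|u(t_k)-u(t-\tau_k)|\le S\,|t-t_k-\tau_k|,$$
we get $Q_1-Q^0=o(S)$. Also $Q_1^2=o(S)$. Dominated convergence concludes the proof. ∎

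### 3.4. Approach to the limiting velocity

**Lemma 3.5.** *Given $C_1$, there is $\delta_1>0$ with the following property. Let $|u|\le a\le A$ on $[0,\infty)$, and define $\eta$ by (3.4). Suppose that, for $t\ge T$, we have $\eta(t)\le\delta_1$ and*
$$a(t)\le4^{-p-1}\sup_{[t/4,t]}a+C_1\sup_{[t/2,t]}\eta^p.$$
*Then $a(t)\le C(1+t)^{-p}$, with $C=C(A,T,C_1)$.*

*Proof.* Put $\alpha(t)=\sup_{s\ge t}a(s)$ and $g(t)=t^{-1}(1+\int_0^t\alpha)$. Both are non-increasing. Moreover $\eta\le3g$, $g(t/2)\le2g(t)$ and $\alpha(t/4)\le4g(t)$. For $t\ge2T$ we obtain
$$\alpha(t)\le4^{-p-1}\alpha(t/4)+C_1\min(\delta_1,6g(t))^p.\tag{3.5}$$

Choose $\delta_1$ with $6C_1\delta_1^{p-1}\le1/8$. Then $(tg)'=\alpha\le g/4$, so $g\le Ct^{-3/4}$. Inserting this in (3.5) and iterating gives $\alpha\le Ct^{-3p/4}$, which is integrable at infinity. Hence $g\le C/t$. A second iteration of (3.5) gives the claim. ∎

**Proof of Theorem 3.1.** Let $c=V_\infty$, so that $c=0$ in (i). Put $B=|V_0|+1$ and $a=|u|+|\dot u|$. With $\mathcal R=F-F_0(c)-\mu*u$, the equation reads $m\dot u+\mu*u=-\mathcal R$. Therefore
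$$u=u(0)G-m^{-1}G*\mathcal R.$$

While $|V|\le B$, the remainder $\mathcal R$ is bounded. Split the convolutions for $u$ and $\dot u$ at $t/2$. Lemma 2.2 and the moment bound on $\mu$ give
$$a(t)\le Ct^{-p}+C\sup_{[t/2,t]}|\mathcal R|.$$
If also $|c|\le\delta$ and $\eta\le\delta$ on $[t/4,t]$, Lemma 3.4(ii) yields
$$a(t)\le C\theta\sup_{[t/4,t]}a+C\sup_{[t/2,t]}\eta^p,\qquad a\le C\eta\ \text{ on }[t/4,t].\tag{3.6}$$
Here $C\geq1$ does not depend on $\theta$. Fix $\theta$ with $C^2\theta\le4^{-p-1}$.

In case (i), $\eta\to0$ by Proposition 3.2, and Lemma 3.5 finishes the proof.

In case (ii), fix a small $\epsilon>0$. By Lemma 3.5 it suffices to show that, for small $|E|$, every solution eventually has $|u|<\epsilon$. Suppose this fails for solutions $V_j$ with $E_j\to0$.

A subsequence converges locally uniformly to a solution with $E=0$, and that solution tends to zero. So there is $T\ge1/\epsilon$ such that, for large $j$,
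$$|V_j|<B\ \text{ on }[0,8T],\qquad|u_j|<\epsilon\ \text{ on }[T,8T],\qquad\int_0^T|u_j|<\epsilon T.$$
Let $t>8T$ be the first later time with $|u_j(t)|=\epsilon$. On $[2T,t]$ we have $\eta\le3\epsilon$. Then (3.6) gives
$$\epsilon\le3\cdot4^{-p-1}\epsilon+C(3\epsilon)^p,$$
which is false for small $\epsilon$. ∎

**Proof of Theorem 3.2.** Fix $B>\max(|V_0|,|V_\infty|)$. While $|V|\le B$ we have $|\dot V|\le C/m$. We claim that, during this time,
$$\mathcal R(t):=F(t)-F_0(V(t))\to0\quad\text{as } m\to\infty,\ \text{uniformly for } t\ge\sqrt m.$$

It suffices to consider sequences along which $V(t)$ converges. For a.e. $(x,w)$ the ray is regular and, because $d\ge2$, $w^0$ is not parallel to $e$. Followed backwards, the ray leaves the cylinder $\{|x_\perp|\le R\}$ for good in finite time, and the body never leaves that cylinder. Stability gives $v_0-V(t)e\to w^0$. The claim follows by dominated convergence.

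Since $V_\infty$ is asymptotically stable for the limiting equation, we conclude that
$$V(m\tau)\to\bar V(\tau)\quad\text{uniformly for }\tau\in[0,\infty).\tag{3.7}$$

Now take $c=V_\infty$ and $a=|u|+m|\dot u|$. We have $m\dot u=-k(t)u-\mathcal R$, where $k$ is a difference quotient of $F_0$. By (3.7), there are $T$ and $k_0>0$, independent of large $m$, such that $k\ge k_0$ for $t\ge Tm/2$. For $t\ge Tm$, Duhamel's formula and Lemma 3.4(i) give
$$\begin{aligned}a(t)&\le Ce^{-k_0t/2m}+C\sup_{[t/2,t]}|\mathcal R|\\&\le Ce^{-k_0t/2m}+\frac Cm\sup_{[t/4,t]}a+C\sup_{[t/2,t]}\eta^p .\end{aligned}\tag{3.8}$$

Pass to the time $\tau=t/m$. The function (3.4) formed in this variable dominates the original $\eta$, and its $p$-th power dominates the exponential up to a constant. By (3.7) it is at most $\delta_1$ for large $\tau$, uniformly in large $m$. So Lemma 3.5 applies with constants independent of $m$. ∎

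### 3.5. The lower bound

We prove Theorem 3.3, keeping the notation of the last proof. We always let $t\to\infty$ first and $m\to\infty$ afterwards.

For large $t$, Lemma 3.3 applies to every $r\ge2\Lambda/t$. The proof of Lemma 3.4(i) therefore gives
$$\mathcal R(t)=\mathcal R_{\rm old}(t)+O\Big(t^{-p}+\sup_{[t/2,t]}|\dot V|\Big),\tag{3.9}$$
with a constant independent of $m$. Here $\mathcal R_{\rm old}$ is the integral (2.3) over $r\ge2\Lambda/t$, with $M(v_0)-M(v^-)$ in place of $M(v_0)$.

Only slow particles contribute to $\mathcal R_{\rm old}$, and they have $r\le C(m)/t$. Among them, the exceptional set of Lemma 3.3 contributes $o(t^{-p})$ and can be ignored.

Parametrize a collision by the incoming direction $\omega=w^0/r$ of its ray, the impact parameter $b\perp\omega$, and its index $k$ along the ray. Let $j_k$ be its axial impulse at unit speed. By invariance of the flux measure, the weight in (2.3) becomes
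$$\sum_kj_k\,r^{d+1}dr\,d\omega\,db.$$

Work in the frame of velocity $V_\infty e$, with the origin chosen so that the body is displaced by $Y(s)=-\int_s^\infty u$. Put $\bar u=\bar V-V_\infty$. By Theorem 3.2 and (3.7), $Y(m\tau)/m$ converges uniformly to $\bar Y(\tau)=-\int_\tau^\infty\bar u$. This function moves monotonically from $-\sigma\zeta_*$ to $0$, where $\zeta_*=\int_0^\infty|\bar u|$.

By Lemma 3.3, the free backward continuation of the particle from time $t-\Lambda/r$ is
$$b+(l-r(t-s))\,\omega+o(1),\qquad |l|\le C.$$
It misses the body for $s\ge\sqrt t$, because there $Y=o(1)$ and this part of the ray is outside the ball. Put $rt=m\zeta$. For $s\le\sqrt t$ the particle is, up to $o(1)$, at rest at $b+(l-m\zeta)\omega$. An old collision therefore requires
$$\zeta\le C,\qquad m\zeta|\omega_\perp|\le C.$$

It follows that the region $\zeta\le\zeta_0$ contributes $O(m^3\zeta_0^3t^{-p})$. For $\zeta\ge\zeta_0$ and large $m$, the direction $\omega$ must be close to $\sigma e$. In the bounded variable $b'=b-m\zeta\omega_\perp$ the weight becomes
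$$(1+o(1))\,m^3t^{-p}\sum_kj_k\;\zeta^2d\zeta\,db\,db'.\tag{3.10}$$

Flat walls split a parallel beam into parallel beams, so almost every ray of direction $\sigma e$ is regular. Let $\omega_+(b)$ be its exit direction, and put $D(b)=1-\sigma e\cdot\omega_+(b)\ge0$. By stability, $\sum_kj_k\to-\sigma D(b)$.

If $\zeta>\zeta_*$, the body never meets the particle. If $\zeta<\zeta_*$, it passes the particle near the time $m\tau$ for which $|\bar Y(\tau)|=\zeta$. During this passage, the backward trajectory seen from the body converges to the ray with direction $\sigma e$, speed $|\bar u(\tau)|$ and impact parameter $b'$.

For a.e. $b'$ there is no earlier collision. If $\omega_+(b')$ is not axial, the particle leaves the cylinder swept by the body. If $\omega_+(b')=\sigma e$, the particle is again almost at rest, and in backward time the body recedes from it at speed at least $|\bar u(\tau)|-o(1)$.

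Thus $v_0\to\bar Ve-|\bar u|\,\omega_+(b')$, independently of $k$. This gives
$$|v_0|^2\to V_\infty^2+2\bar V\bar u\,D(b'),\qquad\text{while}\qquad v^-\to V_\infty e.$$
Since $\bar V>0$ and $\bar u$ has sign $\sigma$, the limit of $M(v_0)-M(v^-)$ has the same sign as $-\sigma D$. Dominated convergence in (3.10) gives $t^p\mathcal R_{\rm old}=(\kappa+o(1))m^3$, where
$$\kappa=M(V_\infty e)\int D(b)\,db\int_0^{\zeta_*}\zeta^2d\zeta\int\Big|1-e^{-2\beta\bar V\bar uD(b')}\Big|\,db'>0.\tag{3.11}$$
Here $\bar V$ and $\bar u$ are evaluated at $\tau=\tau(\zeta)$.

Finally, $A_m=\limsup t^pa(t)$ is finite by the proof of Theorem 3.2. By (3.8) and (3.9), $A_m\le C(m^3+A_m/m)$, so $A_m\le Cm^3$. The error in (3.9) is then $O(m^2t^{-p})$, and
$$t^p\mathcal R=(\kappa+o(1))m^3.$$
Since $k(t)\to F_0'(V_\infty)$, Duhamel's formula for $m\dot u=-ku-\mathcal R$ proves the theorem. ∎

### 3.6. Self-sustained oscillations

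We prove Theorem 3.4. Dividing by $\rho$, we may assume $\rho=1$. Multiplying all velocities by $\lambda$ changes $(E,\beta)$ into $(\lambda^2E,\beta/\lambda^2)$. So we may fix $E=3\sqrt2$ and take $\beta\ge\beta(L)$ large. Constants in $O(\cdot)$ do not depend on $L$ or $\beta$.

Put $U=V/\sqrt2$ and
$$\delta(t)=2\int_0^{L/U(t)}s\,\dot U(t-s)\,ds,\qquad j(\delta)=(2-|\delta-1|)_+ .$$
The quantity $\delta$ is the shift of the beam reflected by $P_1$ when it reaches the plane of $P_2$. The quantity $j(\delta)$ is the area of $P_2$ that the beam hits.

**Lemma 3.6.** *Let $0.45\le U(0)\le2.1$. Then $0.4\le U\le2.2$ and $|\dot U|\le80L^{-2}$ at all times, and*
$$m\dot U=3-U^2(4-J(t))+O(1/L),\qquad0\le J\le2.\tag{3.12}$$
*Here $J=0$ if $t\le L/U(t)-C$, and $J=j(\delta(t))$ if $t\ge L/U(t)+C$.*

*Proof.* We first derive (3.12) at time $t$ under three provisional assumptions:

* $1/3\le U\le3$ on $[0,t]$;
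* $|\dot U|\le100L^{-2}$ on $[0,t-1]$;
* $|U(s)-U(s')|\le100(|s-s'|+1)L^{-2}$ on $[0,t]$.

By (3.1), the particles with $|v_0|>\beta^{-1/4}$ exert a force that tends to zero as $\beta\to\infty$, uniformly in $t$. Call the other particles *cold*. Let $y$ denote position relative to the body.

Collisions change only $v_1$. So for a cold particle $\dot y_2\le-1/4$, and all its collisions lie in an interval of length $5L$. On that interval $U$ varies by $O(1/L)$.

The first collision of a cold particle is on an upper side, where $n=e_1$. Afterwards $\dot y_1=U+O(1/L)>0$. If the particle came from $P_1$, it may hit the lower side of $P_2$. There are no further collisions, since then $\dot y_1<0$ and $y_2<0$.

Neither plate shades the upper side of the other. Each has area 2, so the total normal force on the upper sides is $8U^2+O(1/L)$.

Consider now a particle that leaves the plane of $P_1$ at time $s$ and reaches the plane of $P_2$ at time $t$. Its normal velocities after and before the first collision are
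$$\xi(s)=\frac{L+\int_s^tU}{t-s},\qquad\xi_0(s)=2U(s)-\xi(s)=U(t)-\frac L{t-s}+O(1/L).$$
So a cold particle has $t-s=L/U(t)+O(1)$.

For $L/4\le t-s\le4L$ we have $\xi'(s)=(\xi-U(s))/(t-s)\ge1/(20L)$. Hence $d\xi_0/d\xi=-1+O(1/L)$. If $t\ge L/U(t)+C$, each cold value of $\xi_0$ occurs exactly once with $s>0$. If $t\le L/U(t)-C$, none occurs. In between, each occurs at most once.

During the flight, $y_2$ decreases by
$$\int_s^tU+O(L\beta^{-1/4})=L+2\int_s^t\big(U-U(s)\big)+O(L\beta^{-1/4})=L+\delta(t)+O(1/L).$$
The other tangential coordinates change by $O(L\beta^{-1/4})$. The part of $P_2$ reached from $P_1$ therefore has area
$$\big|[0,2]\cap[\delta-1,\delta+1]\big|+O(1/L)=j(\delta)+O(1/L).$$

Change variables from $\xi$ to $\xi_0$ in (2.3). The normal force on the lower side of $P_2$ is then $2U^2J+O(1/L)$. Thus $F=\sqrt2\,U^2(4-J)+O(1/L)$, which is (3.12).

For large $L$, (3.12) gives $|\dot U|\le80L^{-2}$. It also gives $\dot U>0$ near $U=0.4$ and $\dot U<0$ near $U=2.2$. If these bounds hold up to some time, then by continuity of $U$ the provisional assumptions hold slightly beyond it. Hence they hold at all times. ∎

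The same geometry gives $F_0$. Consider a uniform beam of relative velocity $(-a_1,-a_2,w_3,\dots,w_d)$ with direction close to $-e$. It exerts the friction
$$\sqrt2\,a_1^2\Big[4-\big(1+L(a_2/a_1-1)\big)\prod_{i\ge3}\big(1-L|w_i|/a_1\big)\Big].$$
Averaging over the Maxwellian shows that $F_0\to3\sqrt2\,U^2$ as $\beta\to\infty$, in $C^1$ on compact subsets of $\{U>0\}$. This proves the assertions about $V_\infty$, with $V_\infty\to\sqrt2$. It remains to exclude convergence.

**Reduction to an oscillator.** Set
$$\varepsilon=L^{-1/2},\qquad \tau=t/L,\qquad A=L^2\dot U,\qquad U=1+\varepsilon Y.$$
Primes now denote derivatives in $\tau$. Then $m=(1-\varepsilon)L^2$, $|A|\le80$ and $Y'=\varepsilon A$. For $\tau\ge1$ put
$$\langle A\rangle(\tau)=\int_0^12s\,A(\tau-s)\,ds,\qquad z(\tau)=\int_0^1(1-s^2)A(\tau-s)\,ds,$$
so that $z'=A-\langle A\rangle$.

Suppose $\tau\ge2$ and $|Y|\le2$. Then $\delta=\langle A\rangle+O(\varepsilon|Y|A^*)$, where $A^*=\sup_{[\tau-2,\tau]}|A|$. If also $|\delta|\le1$, then $J=1+\delta$, and (3.12) becomes
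$$z'=\varepsilon(A-6Y)+O(\varepsilon|Y|A^*+\varepsilon^2).\tag{3.13}$$

Define
$$H=z^2-zY+4Y^2\ \ge\ \max\big(\tfrac{15}{16}z^2,\tfrac{15}4Y^2\big).$$
Under the same conditions, (3.13) and $Y'=\varepsilon A$ give
$$\varepsilon^{-1}H'=\tfrac32H+O\Big(\sqrt H\,\big(|A-\tfrac32z|+|Y|A^*+\varepsilon\big)\Big).\tag{3.14}$$

**Lemma 3.7.** *There is $h_0>0$ such that, for large $L$ and $\beta\geq\beta(L)$, every solution as in Lemma 3.6 satisfies $H(\tau)>h_0$ for all $\tau\ge2$.*

*Proof.* Fix a small $h_0<1/4$. Suppose the claim fails along a sequence $L\to\infty$. Let $\tau_L\ge2$ be the first time at which $H\le h_0$. Then $|Y(\tau_L)|\le1$. Hence $U\to1$ uniformly at bounded distance from $\tau_L$.

*Case 1: $\tau_L$ is bounded along a subsequence.* By (3.12), $A\to-1$ on $(0,1)$. For $\tau\ge1+o(1)$ we have $A+1=j(\langle A\rangle)+o(1)$. Since $j$ is 1-Lipschitz and $j(-1)=0$,
$$|A+1|\le\langle|A+1|\rangle+o(1).$$
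Gronwall's lemma gives $A+1\to0$ in $L^1(0,\tau_L)$. Thus $z(\tau_L)\to-2/3$ and $\liminf H(\tau_L)\ge5/12$, a contradiction.

*Case 2: $\tau_L\to\infty$.* The functions $\langle A\rangle$ are uniformly Lipschitz, and $A=j(\langle A\rangle)-1+o(1)$ at bounded distance from $\tau_L$. So a subsequence of $A(\tau_L+\cdot)$ converges in $L^\infty_{\rm loc}(\mathbb R)$ to a continuous solution of
$$A_\infty=j(\langle A_\infty\rangle)-1.$$
Since $0\le j\le2$, we have $|A_\infty|\le1$. On $[-1,1]$ we have $j(\delta)=1+\delta$, so the equation reduces to $A_\infty=\langle A_\infty\rangle$.

By the Choquet–Deny theorem [9], a bounded continuous function on $\mathbb R$ that equals its convolution with a probability density is constant. Thus $A_\infty$ is constant. On $[\tau_L-1,\tau_L]$ it follows that
$$A-\tfrac32z\to0,\qquad H\to h_0,\qquad A^*\le2\sqrt{h_0}.$$
In particular $|\delta|\le1$ there. By (3.14),
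$$\varepsilon^{-1}H'\ge\tfrac32h_0-Ch_0^{3/2}-o(1)>0$$
on this interval, if $h_0$ was chosen small. This contradicts the definition of $\tau_L$. ∎

Finally, fix $L$ large and suppose that $U(t)\to U_*$. Integration by parts shows that $z\to0$ and $\delta\to0$, so $J\to1$. Averaging (3.12) in time gives $3-3U_*^2=O(\varepsilon^2)$. Thus $\lim Y=O(\varepsilon)$ and $\lim H=O(\varepsilon^2)$. This contradicts Lemma 3.7 and proves Theorem 3.4. ∎

## 4. Comments

The results separate two effects of concavity. The first is trapping, which slows the relaxation, as in [18]. Without trapping, multiple reflections do not slow it in the regimes of Theorems 3.1–3.3.

The second effect is feedback between walls. At $V_\infty=0$, formula (2.7) forces this feedback to be dissipative at every frequency. At high speed it can feed an oscillation. The body $K_L$ satisfies the hypotheses of Theorems 3.1 and 3.2 as well as those of Theorem 3.4. So neither the shape nor the stationary friction alone decides whether a limiting velocity is reached.

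Several questions are not settled here.

* For curved walls with $E\ne0$, the upper bounds would follow from (3.3), which we have proved only for flat walls.
* The lower bound is proved only for heavy polyhedral bodies.
* The body $K_L$ has two components that move rigidly together. We have not constructed a connected example, and we do not show that the oscillations are periodic.
* Uniqueness is not claimed. For diffuse reflection in one dimension it is proved in [12].

## Appendix A: Gas particle kinematics

**Proof of Lemma 2.1.** Let $|V|\le\varepsilon\le1/8$. By time reversal we may assume that the speed is 1 at the beginning of $I$. Follow the particle until its speed leaves $[1/2,2]$, including the collision at which this happens.

In cases (a), (b) and (d) we bound $\sum|\Delta v|$ on this part of the trajectory, independently of $\varepsilon$. This is enough. By (2.1), for small $\varepsilon$ the speed then never leaves $[1/2,2]$. Moreover, the trajectory splits into boundedly many pieces on which $v$ varies by at most $1/8$, and each piece spends time at most $8R$ in the ball.

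(a) Between two collisions, the projection of the particle on $e^\perp$ runs along a segment inside the convex base. So the particle stays on the same side of the graph. Hence all impulses $e\cdot\Delta v$ have the same sign, and $|e\cdot\Delta v|\ge c|\Delta v|$. Their sum is bounded because the speed is.

(b) We use the multiplier of Morawetz (see [16]). The quantity $v\cdot(x-Xe)$ is bounded by $3R$. It increases during free flight, and it jumps by at least $c|\Delta v|$ at each collision.

(d) For large $L$ and small $\varepsilon$, a flight from one plate to the other requires $|v_2|\ge1/4$. Since $v_2$ is conserved, the second coordinate relative to the body is then monotone. So there is at most one such flight. The collisions before it and after it are covered by (a).

(c) Extend $n$ to a $C^1$ field $N$. The multiplier $v\cdot N(x-Xe)$ gives $\sum|\Delta v|\le C(1+T)$ on intervals of length $T$. So on bounded intervals the speed tends to 1 as $\varepsilon\to0$, and it suffices to bound $|I|$.

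If no bound holds, there are trajectories with $\varepsilon\to0$ and $|I|\to\infty$. Their velocities have locally bounded variation, uniformly. A subsequence converges to a bounded generalized ray, contrary to the hypothesis. ∎

**Regular trajectories.** Away from the edges, the moving surface is a $C^1$ hypersurface in space-time. The map from a collision state to its straight trajectory has Jacobian $|w\cdot n|$. Reflection preserves $|w\cdot n|\,dw$. This gives the invariance of the measures in Section 2.1. Tangential collisions form a null set by Sard's theorem, and collisions at edges form a null set by dimension.

The proof of (3.1) applies to any regular piece of a trajectory, in either time direction. So speeds stay bounded on $[0,T]$.

Consider the collision states that are followed by infinitely many collisions in $[0,T]$, all with speed at most $k$. They form a set of finite measure. The collision map sends this set into itself and strictly increases time. By Poincaré recurrence the set is null. The same holds backwards in time.

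## Appendix B: Flat walls

**The number of reflections is bounded.** We recall the classical argument (cf. [17]). For finitely many flat walls in Euclidean space or in a sphere, we show by induction on the dimension that a regular trajectory has boundedly many reflections per unit length. This is clear in dimension one.

Near any point the walls form a cone. Radial projection from its vertex sends a trajectory to a billiard trajectory in a sphere of one dimension less. By unfolding, the projected trajectory has length at most $\pi$. So the number of reflections is bounded near each point, and compactness completes the induction.

By (2.4), every regular ray therefore has at most $N=N(K)$ reflections.

**Proof of Lemma 3.3.** Pass to the frame of velocity $V(t)e$, reverse time, and rescale so that $r=1$. The body then moves with speed at most $\delta=h/r$ for a time $\Lambda$. We may assume that $\delta$ is small, since otherwise every ray may be declared exceptional.

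Let $C_1=4(N+1)\Lambda$, and let $C_2\gg C_1$. Call a ray *exceptional* if it comes within $C_2\delta$ of an edge, or if it has a collision with $|\omega\cdot n|\le C_2\delta$. The starting collision is included.

The $C_2\delta$-neighbourhood of the edges is covered by $O(\delta^{2-d})$ balls of radius $O(\delta)$. The lines meeting one such ball have measure $O(\delta^{d-1})$. The nearly tangential collisions have flux measure $O(\delta^2)$. The flux measure is invariant, and a ray has at most $N$ reflections. Hence the exceptional set has measure $O(\delta)$.

Now take a ray that is not exceptional. A point within $C_1\delta$ of two faces is within $CC_1\delta$ of an edge. So, on each maximal time interval during which the ray is within $C_1\delta$ of $\Sigma$, it sees a single hyperplane. Its distance from that hyperplane is affine along free flights. Therefore the interval contains exactly one reflection.

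We compare the ray with the true trajectory in body coordinates, proceeding by induction over these intervals and unfolding the reflection in each. The relative velocity is reflected specularly at collisions, and it changes by at most $2\delta$ during a free flight. So the unfolded velocities differ by at most $2(N+1)\delta$, and the positions differ by at most $C_1\delta/2$.

Consequently the particle cannot collide outside these intervals. Inside each of them, its unfolded normal velocity keeps its sign, because $C_2>2(N+1)$. So it meets the same face exactly once, which closes the induction.

Undoing the scaling gives the two pointwise bounds. On the exceptional set, Lemma 3.1 applied to $[t-\Lambda/r,t]$ gives $|v^--V(t)e-w^0|\le Cr$. This proves (3.3). ∎
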